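\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\HHb}{\overline{\mathbb{H}}{}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Parabolic minimal surfaces of arbitrary topology in $\HR$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every open orientable surface can be properly embedded in $\HR$ as a minimal surface of parabolic type, with finite total curvature if its topology is finite. Unless the surface has finite positive genus and at most two ends, its annular ends can be made asymptotic to vertical planes. In particular, there are examples of finite total curvature with three such ends and any genus. The surfaces are stacks of Scherk graphs, and they are obtained by solving the sinh-Gordon equation on flat surfaces.
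\end{abstract}

\section{Introduction}

Many of the known complete minimal surfaces of finite total curvature in $\HR$ come from Jenkins--Serrin graphs. The simplest is the Scherk graph over an ideal square, with boundary values $+\infty$ and $-\infty$ on alternate sides \cite{NR,CoR}. By conjugating graphs of this kind, Pyo \cite{Pyo} and Morabito and Rodr\'iguez \cite{MoR} found properly embedded examples of genus zero with $k\geq2$ ends, all asymptotic to vertical planes. Those with two ends are the horizontal catenoids. Mart\'in and Rodr\'iguez \cite{MR} passed to the limit in this construction. They realized every non-simply connected planar domain as a properly embedded minimal bigraph of parabolic type, whose annular ends are asymptotic to vertical planes and whose ends have pairwise disjoint limit sets.

Less is known in positive genus. Coskunuzer \cite{Cos} proved the conjecture of Ros, stated in \cite{MR}, that every open orientable surface has a proper minimal embedding in $\HR$. His surfaces solve asymptotic Plateau problems, and his theorem gives neither parabolicity nor finite total curvature. Examples of finite total curvature, with genus $g$ and $k$ ends asymptotic to vertical planes, were constructed by Mart\'in, Mazzeo and Rodr\'iguez \cite{MMR} for $k$ large in terms of $g$, and by Castro-Infantes and Manzano \cite{CM} for $g=1$ and $k\geq3$. It was suggested in \cite{MMR} that the genus might force a lower bound on the number of ends. Very recently, Castro-Infantes and Rodr\'iguez \cite{CIR} asked for the least possible number of ends. They note that examples of positive genus with one or two ends are expected, but that none is known. Li, Liu and Xu \cite{LLX} have constructed related harmonic maps into $\HH$ for all $g$ and $k$, without the condition on the Hopf differential that would produce a minimal surface.

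We show that the topology imposes no restriction.

\begin{quote}
{\bf Theorem.} \em Every open orientable surface $M$ admits a proper minimal embedding $f:M\to\HR$ with the following properties:
\begin{enumerate}[(1)]
\item $f(M)$ has parabolic conformal type.
\item If $M$ has finite topology, $f(M)$ has finite total curvature.
\item Distinct ends have disjoint limit sets.
\item Unless $M$ has finite positive genus and at most two ends, $f(M)$ is symmetric about a horizontal slice and all its annular ends are asymptotic to vertical planes.
\end{enumerate}
\end{quote}

The exception in (4) cannot be removed, by the Schoen-type theorem of Hauswirth, Nelli, Sa Earp and Toubiana \cite{HNST} and the maximum principle. Thus a properly embedded minimal surface of finite total curvature, with genus $g$ and $k$ ends all asymptotic to vertical planes, exists if and only if $g=0$ or $k\geq3$ (Corollary~\ref{cor}). The method also gives a surface with such ends and no horizontal plane of symmetry, which answers a question in \cite{MMR} (Remark~\ref{rem}). The one conclusion of \cite{MR} that we do not extend is the bigraph property.

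Our surfaces consist of vertical planes joined by copies of the Scherk graph placed at very different heights. We prescribe the flat structure defined by the height function and solve the sinh-Gordon equation on it. The period problem then becomes a balance between the cross-ratios of some ideal quadrilaterals and an exponentially small interaction between consecutive Scherk pieces.

Several ingredients come from earlier work. The flat coordinates and the exponential decay are those used in \cite{Min,HTTW,HR,HNST}, and lengths truncated by horocycles are used as in \cite{CoR}. The degeneration of a horizontal catenoid into two Scherk graphs is described in \cite{MMR,CIR}. Prescribing flat structures and balancing interactions are familiar in $\R^3$ from Weber and Wolf \cite{WW} and Traizet \cite{Tr}. Infinite topology is handled by splitting ends along a tree, as in \cite{MR}.

\section{Preliminaries}

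We denote by $\HHb$ the closed disk $\HH\cup\partial_\infty\HH$, by $(a,b)$ the geodesic with ideal endpoints $a,b$, and by $t$ the height in $\HR$. The letter $C$ stands for absolute constants.

\subsection{Ends and limit sets}

An open surface is connected, non-compact and without boundary. Its space of ends $\mathcal E$ is homeomorphic to a closed subset of $\{0,1\}^{\mathbb N}$. The ends accumulated by genus form a closed set $\mathcal E_\infty$, which is non-empty exactly when the genus is infinite. The annular ends are the isolated points of $\mathcal E$ outside $\mathcal E_\infty$. By the theorem of Ker\'ekj\'art\'o and Richards \cite{Ri}, an orientable open surface is determined up to diffeomorphism by its genus and the pair $(\mathcal E,\mathcal E_\infty)$.

The \emph{limit set} of an end of a properly embedded surface is the intersection of the closures of its representatives in $\HHb\times[-\infty,+\infty]$. An annular end is \emph{asymptotic to the vertical plane} $\gamma\times\R$ if some representative is a normal graph, over the complement of a compact set of that plane, of a function tending to zero at infinity.

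\subsection{Ideal quadrilaterals and curves of small curvature}

Let $Q$ be a closed convex ideal quadrilateral in which two opposite sides are called \emph{upper} and the other two \emph{lower}. Choose a horocycle at each vertex, and measure each side by the signed distance between its two horocycles. The \emph{defect} $D(Q)$ is the total measure of the upper sides minus that of the lower sides. It does not depend on the horocycles. In the half-plane model, if the vertices are $a,b,c,d$ in cyclic order and the upper sides are $(a,b)$ and $(c,d)$, then
\[
D(Q)=2\log\frac{|a-b|\,|c-d|}{|b-c|\,|d-a|}.
\]
Hence $D(Q)$ determines $Q$ up to isometry, and $D(Q)=0$ for the ideal square. The \emph{center} of $Q$ is the intersection of its diagonals. The \emph{foot} of $Q$ on a side is the orthogonal projection of the center onto that side.

Fermi coordinates $(y,\zeta)$ along a geodesic are those in which the metric is $\cosh^2\zeta\,dy^2+d\zeta^2$. We put $G(l)=\frac12e^{-|l|}$.

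\begin{lemma}\label{curve}
Let $c:\R\to\HH$ be a unit speed curve with geodesic curvature $|\kappa|\leq\kappa_0\leq1/2$. Then $c$ has two distinct ideal endpoints. In Fermi coordinates along the geodesic joining them, the function $Z=\sinh\zeta$ satisfies along $c$
\[
Z''-Z=\kappa\sqrt{1+Z^2-Z'^2},\qquad y'=\frac{\sqrt{1+Z^2-Z'^2}}{1+Z^2}>0,
\]
and $|Z|+|Z'|\leq C\,G*|\kappa|\leq C\kappa_0$. In particular, $c$ is injective.
\end{lemma}

\begin{proof}
It is classical that $c$ is a quasi-geodesic, so it stays at bounded distance from a geodesic. If $\phi$ is the angle from $\partial_y$ to $c'$, then
\[
\zeta'=\sin\phi,\qquad y'=\cos\phi/\cosh\zeta,\qquad \phi'=\kappa+\tanh\zeta\cos\phi .
\]
Hence $Z''-Z=\kappa\cosh\zeta\cos\phi$. Since $Z$ is bounded, $Z=-G*(\kappa\cosh\zeta\cos\phi)$. Thus $|Z|,|Z'|\leq\frac12\sup\sqrt{1+Z^2}$, which gives $Z^2,Z'^2\leq1/3$. Therefore $\cos\phi$ never vanishes, and the statements follow.
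\end{proof}

\subsection{The sinh-Gordon equation}

We recall the standard description of minimal surfaces in terms of their height differential \cite{HR,HST}. Let $w=s+it$, and let $\omega$ solve
\begin{equation}\label{sg}
\Delta\omega=\sinh\omega\cosh\omega
\end{equation}
on a simply connected domain. Equation \eqref{sg} is the integrability condition of the system
\begin{equation}\label{frame}
F_s=\cosh\omega\;e_1,\qquad F_t=\sinh\omega\;e_2,\qquad
\nabla e_1=(\omega_s\,dt-\omega_t\,ds)\,e_2
\end{equation}
for a map $F$ into $\HH$ and a positive orthonormal frame $(e_1,e_2)$ along it. The solution is unique up to an orientation-preserving isometry. The map $F$ is harmonic, and $(F,t)$ is a conformal minimal immersion with metric $\cosh^2\omega\,|dw|^2$. The image under $F$ of a horizontal line has speed $\cosh\omega$ and curvature $-\omega_t/\cosh\omega$. Changing $\omega$ to $-\omega$ composes $F$ with a reflection.

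Suppose that $|\omega|+|\omega_t|\leq\kappa_0e^{-(s-s_0)/15}$ on a horizontal half-line $\{s\geq s_0\}$, with $\kappa_0$ small. Extend its image backwards by a geodesic ray and apply Lemma~\ref{curve}. Since $-y+\log\cosh\zeta$ is a Busemann function, we obtain the following.
\begin{enumerate}
\item[(H)] On the half-line, $F$ is injective and tends to an ideal point $v$. The image lies within $C\kappa_0$ of the ray from $F(s_0)$ to $v$, and this ray makes an angle at most $C\kappa_0$ with $e_1$ at $s_0$. If $\beta$ is a Busemann function tending to $-\infty$ at $v$, then $\beta\circ F+s$ has a limit, and its oscillation is at most $C\kappa_0^2$.
\end{enumerate}

Let $\mathcal K$ be the $z$-plane with the flat metric $|dw|^2$, where $w=z^2/2$, and let $r=|w|$. It is a cone of angle $4\pi$. We say that $\omega$ has \emph{sign} $\ep=\pm1$ at the vertex if $u=\ep\omega+\log|z|$ is smooth there. In terms of $u$, equation \eqref{sg} reads
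\begin{equation}\label{reg}
4\Delta_zu=e^{2u}-|z|^4e^{-2u}.
\end{equation}
For $\ep=1$, rotating the frame by $\arg z$ turns the coframe in \eqref{frame} into $\frac12(e^udz+e^{-u}\bar z^2d\bar z)$ and the connection form into $*du$. Both are smooth. Hence, for either sign, $F$ extends across $z=0$, its differential there is conformal and non-zero, and $(F,t)$ is still an immersion.

The next lemma describes the Scherk graph (compare \cite{HTTW}). Here $K_0$ and $I_0$ are the modified Bessel functions.

\begin{lemma}\label{scherk}
There is a solution $\omega_0=\omega_0(r)$ of \eqref{sg} on $\mathcal K$, of sign $+1$, with $0<\omega_0\leq\frac12K_0(r)$ and $\omega_0'<0$. The associated map $F_0$ is a diffeomorphism onto the interior of an ideal square. It sends the four rays $\{t=0\}$ onto the half-diagonals.
\end{lemma}

\begin{proof}
The function $\log|z|+\frac12K_0(r)$ is a $C^2$ supersolution of \eqref{reg}. For large $A$, a smaller subsolution is given by $\max(\log|z|,|z|^2-A)$ on the unit disk and $\log|z|$ outside it. Solving on larger and larger disks gives a radial solution between them. The strong maximum principle gives $\omega_0>0$. Since $(r\omega_0')'>0$ and $\omega_0\to0$, we have $\omega_0'<0$.

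The map $F_0$ is a local diffeomorphism. On the four rays $\partial_t\omega_0=0$, so they go to geodesic rays meeting at right angles. Let $Q$ be the square spanned by their endpoints. Vertical segments of bounded length have short images when $|s|$ is large. So the image of each horizontal line with $t\neq0$ has the same endpoints as a side of $Q$, and by Lemma~\ref{curve} it approaches that side uniformly as $|t|\to\infty$. Therefore $F_0$ is proper over $\HH-\partial Q$, and it is a finite covering over each component of this set. Its total area is
\[
\int\sinh\omega_0\cosh\omega_0=4\pi\,[r\omega_0']_0^\infty=2\pi=\operatorname{Area}(Q).
\]
The four outer components have infinite area, so they are not covered. The image, being open, misses $\partial Q$, and the interior of $Q$ is covered once.
\end{proof}

\subsection{Patterns and their flat surfaces}

\begin{definition}
A \emph{pattern} consists of countably many \emph{lines} and \emph{moves}. A line $e$ carries an oriented geodesic $\gamma_e$; different lines may carry the same geodesic. A move $j$ carries an ideal quadrilateral $Q_j$, and it has two \emph{lower} and two \emph{upper} lines, which carry the lower and upper sides of $Q_j$. At each vertex of $Q_j$, the two sides either both begin or both end. Each line is an upper line of at most one move, its \emph{start}, and a lower line of at most one move, its \emph{stop}. It has at least one of these, and it is \emph{bounded} if it has both.
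\end{definition}

If $e$ starts at $j$ and stops at $j'$, its \emph{shear} $\hat\sigma_e$ is the signed distance along $\gamma_e$ from the foot of $Q_j$ to the foot of $Q_{j'}$. We put $\ep_j=1$ if $Q_j$ lies to the right of its upper sides, and hence to the left of its lower sides. Otherwise we put $\ep_j=-1$. Observe that
\begin{equation}\label{side}
\ep_j\ep_{j'}=-1\quad\text{if $Q_j$ and $Q_{j'}$ lie on the same side of $\gamma_e$.}
\end{equation}

\emph{Flat data} for a pattern are a height $h_j$ for each move and an offset $\sigma_e$ for each bounded line. For $e$ as above, put $\lambda_e=h_{j'}-h_j$. The data are \emph{$\Lambda$-admissible} if
\[
\lambda_e\geq\Lambda\quad\text{and}\quad|\sigma_e|\leq\lambda_e^{1/4}\qquad\text{for all bounded }e.
\]
We always take $\Lambda$ large. The \emph{ribbon} of $e$ is the strip $\R\times[h_j,h_{j'}]$ in the $(s,t)$-plane, with marked points $(0,h_j)$ and $(\sigma_e,h_{j'})$. For an unbounded line it is the corresponding half-plane, with one marked point at $s=0$. The directions $s\to\pm\infty$ correspond to the final and initial points of $\gamma_e$.

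Each vertex of $Q_j$ determines a boundary ray, issuing from the marked point at height $h_j$, in one upper and one lower ribbon of $j$. Glue these two rays by a horizontal translation. The result is a complete flat surface $W$ on which $dw$ and $t$ are globally defined. It has one cone point of angle $4\pi$ for each move, also denoted by $j$. Let $U_j$ be the union of $j$, its four rays and the interiors of its four ribbons. We regard $U_j$ as a simply connected open subset of $\mathcal K$, with $t$ shifted by $h_j$.

On a bounded ribbon put $x=s-\sigma_e(t-h_j)/\lambda_e$, and on a half-plane put $x=s$. Let $\tau$ be the vertical distance to the boundary of the ribbon, and let $d$ be the distance to the set of cone points. The function $|x|$ is $\sqrt2$-Lipschitz on $W$ and vanishes at the cone points. Hence
\begin{equation}\label{dist}
d\geq\max(\tau,|x|/\sqrt2).
\end{equation}
Let $\bar\omega$ equal $\ep_j\omega_0$ within distance $\Lambda/4$ of each $j$, cut off so as to vanish where $d\geq\Lambda/2$.

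\begin{lemma}\label{sol}
There is a unique solution $\omega$ of \eqref{sg} on $W$, with sign $\ep_j$ at each $j$, such that $\omega-\bar\omega$ is bounded. It satisfies
\begin{equation}\label{decay}
|\omega|+|\nabla\omega|\leq Ce^{-0.8\tau-|x|/15}\qquad\text{where }d\geq1.
\end{equation}
As $\Lambda\to\infty$, $\omega|_{U_j}-\ep_j\omega_0\to0$ smoothly on compact subsets of $\mathcal K$, uniformly in $j$, the pattern and the data. Moreover, $\omega|_{U_j}$ depends continuously on the data, for the product topology and smooth convergence on compact sets.
\end{lemma}

\begin{proof}
The function $\bar\omega$ solves \eqref{sg} near the cone points, and elsewhere it does so up to an error $O(e^{-\Lambda/4})$. The right side of \eqref{sg} has derivative at least $1$. So $\bar\omega\pm Ce^{-\Lambda/4}$ are a supersolution and a subsolution. At the cone points the equation takes the regular form \eqref{reg}. Solving on an exhaustion of $W$ gives a solution with $|\omega-\bar\omega|\leq Ce^{-\Lambda/4}$. The convergence follows from elliptic estimates.

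If $v$ is $\omega$, or the difference of two solutions, then $\Delta|v|\geq|v|$ away from the cone points. Thus, at the center of an immersed flat disk of radius $a$, the value of $|v|$ is at most its supremum on the disk divided by $I_0(a)$. For $v=\omega$ and $a=d-1$, this gives $|\omega|\leq Ce^{-0.9d}$ where $d\geq1$. Interior estimates and \eqref{dist} then give \eqref{decay}.

For a bounded difference $v$, we get $|v|\leq\sup|v|/I_0(1/2)$ on $\{d\geq1\}$. The maximum principle extends this bound to $\{d\leq1\}$, so $v=0$. Continuity follows from uniqueness and the uniform estimates, by extracting convergent subsequences on all the $U_j$.
\end{proof}

Let $F_j:U_j\to\HH$ solve \eqref{frame}. By (H), each of the four rays at $j$ determines an ideal point. It also determines a horocycle $\{\beta=0\}$ at that point, by the condition $\beta\circ F_j+r\to0$ along the ray.

By \eqref{decay}, vertical segments of bounded length have images of length tending to zero as $|s|\to\infty$. So the images of all horizontal lines in the ribbon of $e$ have the same ideal endpoints. For the same reason, the number
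\[
J_e=\lim_{a,b\to+\infty}\big(\operatorname{dist}(F_j(-a,t),F_j(b,t))-a-b\big)
\]
does not depend on $t$. It is the signed distance between the two horocycles, and it is the same whether we compute it from the start or from the stop of $e$.

\begin{lemma}\label{local}
Given $c,R>0$, the following hold for $\Lambda$ large enough.
\begin{enumerate}[(i)]
\item The four ideal points span a quadrilateral $\widetilde Q_j$ whose labeled vertices have the same cyclic order as those of $Q_j$, and
\[
D(\widetilde Q_j)=\sum_{e\text{ upper}}J_e-\sum_{e\text{ lower}}J_e .
\]
\item If $e$ joins $j$ to $j'$, normalize $F_j$ and $F_{j'}$ to agree on its ribbon, and let $\tilde\sigma_e$ be the shear from $\widetilde Q_j$ to $\widetilde Q_{j'}$. Then $|\tilde\sigma_e-\sigma_e|<1$.
\item $J_e$ and $\tilde\sigma_e$ depend continuously on the flat data.
\item On $V_j=U_j\cap\{|t-h_j|\leq R\}$, the map $(F_j,t)$ is injective, and $F_j(V_j)$ lies within distance $c$ of $\widetilde Q_j$.
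\end{enumerate}
\end{lemma}

\begin{proof}
After a reflection we may assume $\ep_j=1$. Normalize $F_j$ at $j$ in the same way as $F_0$. As $\Lambda\to\infty$, $F_j\to F_0$ smoothly on compact sets. By (H) and \eqref{decay}, the part of a ray beyond a large fixed radius has a uniformly small effect on its ideal point and its horocycle. Hence the four points and horocycles converge to those of $F_0$. The same argument shows that they depend continuously on the data.

For $F_0$, the vector $F_t$ points to the left of the horizontal lines, so the square lies to the right of its upper sides. This agrees with the definition of $\ep_j$. The formula in (i) is then the definition of the defect.

The four horocycles of $F_0$ are equidistant from the center. So the foot of $\widetilde Q_j$ on each side is within $o(1)$ of the midpoint between the two horocycles. Passing from $j$ to $j'$ moves the origin of $s$ by $\sigma_e$, and hence moves both horocycles by exactly $\sigma_e$ along their common side. This proves (ii). It also expresses $\tilde\sigma_e$ through the points and horocycles at $j$ and $j'$, which gives (iii).

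For (iv), fix a large $s_0$. For large $\Lambda$, the part $|s|\leq s_0$ of $V_j$ is mapped into $\widetilde Q_j$. By (H) and convexity, the remaining half-lines are mapped within $c$ of $\widetilde Q_j$.

Suppose that injectivity fails along a sequence with $\Lambda\to\infty$, and take pairs of distinct points with the same image. They cannot both stay bounded, because $(F_0,t)$ is an embedding. If one of them diverges in the direction of a vertex, then the common image tends to that vertex. So the other point diverges in the same direction. The two points then lie on one horizontal half-line to which (H) applies, a contradiction.
\end{proof}

\section{Main Theorem}

The main tool is the following asymptotic formula for $J_e$. By \eqref{side}, it says that $J_e<0$ when the two quadrilaterals adjacent to $e$ lie on the same side of $\gamma_e$.

\begin{lemma}\label{main}
If $e$ is unbounded, then $J_e=0$. There is a constant $c_1>0$ such that, with $\psi(\lambda)=c_1\lambda^{-1/2}e^{-\lambda}$, every line joining moves $j$ and $j'$ satisfies
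\[
J_e=\big(\ep_j\ep_{j'}+o(1)\big)\,\psi(\lambda_e).
\]
Here $o(1)\to0$ as $\Lambda\to\infty$, uniformly in $e$, the pattern and the $\Lambda$-admissible data.
\end{lemma}

\begin{proof}
Take a horizontal line of the ribbon with $\tau$ large. On it, $|\omega|+|\omega_t|\leq\kappa_0e^{-|x|/15}$ with $\kappa_0=Ce^{-0.8\tau}$. The arclength $l$ of its image satisfies
\[
dl=\cosh\omega\,ds,\qquad l=s+O(\kappa_0^2),\qquad\kappa\,dl=-\omega_t\,ds.
\]
By Lemma~\ref{curve}, $Z$ and $Z'$ are $O(\kappa_0e^{-|x|/15})$, and $1-y'=\frac12(Z^2+Z'^2)+O(Z^4+Z'^4)$. Therefore
\[
J_e=\int(\cosh\omega-1)\,ds-\int(1-y')\,dl
=\frac12\int\omega^2ds-\frac12\int(Z^2+Z'^2)\,dl+O(\kappa_0^4).
\]
Integrating by parts and using the equation for $Z$,
\[
\int(Z^2+Z'^2)\,dl=\iint G(s-s')\,\omega_t(s)\,\omega_t(s')\,ds\,ds'+O(\kappa_0^4).
\]
Let $\hat\omega(\xi,t)=\int\omega e^{-i\xi s}ds$, $\mu=\sqrt{1+\xi^2}$ and $A_\pm=\hat\omega\pm\hat\omega_t/\mu$. Since $\hat G=\mu^{-2}$, Plancherel's formula gives
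\begin{equation}\label{quad}
J_e=\frac1{4\pi}\int\operatorname{Re}\big(A_-\overline{A_+}\big)\,d\xi+O(\kappa_0^4).
\end{equation}
In particular $J_e=O(\kappa_0^2)$. On a half-plane we let $\tau\to\infty$ and get $J_e=0$.

Now place the marked points of a bounded ribbon at $(0,0)$ and $(\sigma,\lambda)$. We evaluate \eqref{quad} at $t=\lambda/2$, where the error is $O(e^{-1.6\lambda})$. Put $N=\sinh\omega\cosh\omega-\omega$. Then $\hat\omega_{tt}=\mu^2\hat\omega+\hat N$, so $\partial_t(e^{\mu t}A_-)=-e^{\mu t}\hat N/\mu$. Hence
\begin{equation}\label{duh}
a(\xi):=e^{\mu\lambda/2}A_-(\xi,\lambda/2)
=e^\mu A_-(\xi,1)-\int_1^{\lambda/2}e^{\mu t}\,\frac{\hat N(\xi,t)}{\mu}\,dt .
\end{equation}
For $1\leq t\leq\lambda/2$ we have $\tau=t$ and $|s|\leq|x|+t$. So \eqref{decay} yields
\[
\int(1+|s|)\,|N|\,ds\leq Ct\,e^{-2.4t},\qquad\|N(\cdot,t)\|_{L^2}\leq Ce^{-2.4t}.
\]
As $\sqrt2<2.4$, it follows from \eqref{duh} that
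\[
\|a\|_{C^1[-1,1]}\leq C,\qquad\|A_-(\cdot,\lambda/2)\|_{L^2(|\xi|\geq1)}\leq Ce^{-\lambda/\sqrt2}.
\]

By Lemma~\ref{sol} and dominated convergence in \eqref{duh}, $a(0)=\ep_ja_0+o(1)$, where
\[
a_0=\lim_{t\to\infty}e^t\big(Y(t)-Y'(t)\big),\qquad Y(t)=\int_\R\omega_0\big(\sqrt{s^2+t^2}\big)\,ds.
\]
We check that $a_0>0$. For $t\geq1$ we have $Y>0$, $Y'<0$ and $Y''=(1+p)Y$, with $0\leq p\leq Ce^{-2t}$. The positive function $H=e^t(Y-Y')$ therefore satisfies $H'=-pe^tY\geq-pH$. Since $p$ is integrable, the limit of $H$ is positive.

The same argument from the top of the ribbon gives
\[
A_+(\xi,\lambda/2)=e^{-\mu\lambda/2}e^{-i\xi\sigma}b(\xi),
\]
with the same bounds and with $b(0)=\ep_{j'}a_0+o(1)$. Thus
\[
J_e=\frac1{4\pi}\int_{-1}^1\operatorname{Re}\big(a\bar b\,e^{i\xi\sigma}\big)e^{-\mu\lambda}\,d\xi+O(e^{-\sqrt2\lambda}).
\]
The real part equals $a(0)b(0)+O((1+|\sigma|)|\xi|)$. Moreover,
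\[
\int_{-1}^1e^{-\mu\lambda}d\xi\sim\sqrt{2\pi/\lambda}\;e^{-\lambda},\qquad
\int_{-1}^1|\xi|\,e^{-\mu\lambda}d\xi\leq C\lambda^{-1}e^{-\lambda}.
\]
Since $|\sigma|\leq\lambda^{1/4}$, the lemma holds with $c_1=a_0^2/\sqrt{8\pi}$.
\end{proof}

The period problem takes the following form.

\begin{lemma}\label{close}
Suppose that $D(\widetilde Q_j)=D(Q_j)$ for every move and $\tilde\sigma_e=\hat\sigma_e$ for every bounded line. Then the maps $F_j$, normalized by $\widetilde Q_j=Q_j$, define a map $F:W\to\HH$, and $X=(F,t)$ is a conformal minimal immersion.
\end{lemma}

\begin{proof}
The normalization is possible, with labels respected, by Lemma~\ref{local}(i) and the equality of the defects. The sets $U_j$ cover $W$ and overlap only in the interiors of bounded ribbons. On the ribbon of a line $e$ joining $j$ to $j'$, the maps $F_j$ and $F_{j'}$ differ by an orientation-preserving isometry that fixes both endpoints of $\gamma_e$. This is a translation along $\gamma_e$ of length $|\tilde\sigma_e-\hat\sigma_e|=0$.
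\end{proof}

Our patterns are assembled from a few explicit pieces. In the half-plane model, and for small $\delta\geq0$, consider the quadrilaterals
\[
\mathsf S=[\infty,0,4,8],\qquad\mathsf P=[\infty,0,1+\delta,2],\qquad\mathsf P'=[\infty,6,7-\delta,8],
\]
given by their vertices. The quadrilateral $\mathsf S$ is a square. The lower sides of $\mathsf P$ are $(\infty,0)$ and $(1+\delta,2)$, and those of $\mathsf P'$ are $(8,\infty)$ and $(6,7-\delta)$. Both $\mathsf P$ and $\mathsf P'$ have defect $2\log\frac{1+\delta}{1-\delta}$.

\begin{definition}
For $0\leq n\leq\infty$, the \emph{block} $T_n$ begins with a line on $(\infty,0)$, its \emph{input}. It first has $n$ moves carrying $\mathsf S$. The lower lines of the first of these are the input and a \emph{new} line on $(4,8)$. The lower lines of each later one are the upper lines of the preceding one.

If $n<\infty$, there is one more move, the \emph{cap}. It carries $\mathsf P$ if $n$ is even and $\mathsf P'$ if $n$ is odd. One of its lower lines is the last line on $(\infty,0)$, respectively on $(8,\infty)$, and the other is new. The lines of the block without a stop are its \emph{outputs}.
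\end{definition}

Thus $T_0$ has two outputs, $T_n$ has three for $1\leq n<\infty$, and $T_\infty$ has none. Every geodesic in a block joins one of $0,2,6,8$ to one of $\infty,1+\delta,4,7-\delta$. So either orientation of the input extends to the block. Consecutive quadrilaterals of a block lie on the same side of each line joining them.

We call lines and moves \emph{objects}, and we order them by placing each move above its lower lines and below its upper lines. The distance between two objects means the distance between the sets they carry. One checks directly that incomparable objects of a block have disjoint closures in $\HHb$.

\begin{theorem}\label{thm}
Every open orientable surface $M$ admits a proper minimal embedding $f:M\to\HR$ such that:
\begin{enumerate}[(1)]
\item $f(M)$ is parabolic;
\item $f(M)$ has finite total curvature if $M$ has finite topology;
\item distinct ends have disjoint limit sets;
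\item unless $M$ has finite positive genus and at most two ends, $f(M)$ is symmetric about $\HH\times\{0\}$ and its annular ends are asymptotic to vertical planes.
\end{enumerate}
\end{theorem}

\begin{proof}
If $M$ is a plane, we take a vertical plane. Otherwise, let $g$ be the genus of $M$. We call $M$ \emph{exceptional} if $1\leq g<\infty$ and $M$ has at most two ends.

\medskip\noindent\emph{The pattern of an exceptional surface.}
Let $n=2g+1$ if $M$ has one end, and $n=2g+2$ if it has two. Take the block $T_n$, and add below it a move $j_0$ carrying $\frac14\mathsf P$ with upper and lower sides exchanged. The upper line of $j_0$ on $(\infty,0)$ is the input of the block. The quadrilaterals $\frac14\mathsf P$ and $\mathsf S$ lie on the same side of this line. Again, incomparable objects have disjoint closures.

\medskip\noindent\emph{The pattern of a non-exceptional surface.}
We build a rooted tree of blocks, in which the input of each non-root block is an output of its parent. Regard $\mathcal E$ as a subset of $\{0,1\}^{\mathbb N}$. We attach a non-empty open and closed set $O_e\subset\mathcal E$ to each input and output, beginning with $O_e=\mathcal E$ for the input of the root. The block attached to $e$ is chosen by the first rule that applies:
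\begin{itemize}
\item if $e$ is the input of the root and $1\leq g<\infty$, attach $T_{g+1}$;
\item if $O_e$ is one point, attach $T_\infty$ if it belongs to $\mathcal E_\infty$, and nothing otherwise;
\item if $O_e$ is infinite and meets $\mathcal E_\infty$, attach $T_2$;
\item otherwise, attach $T_0$.
\end{itemize}
We then divide $O_e$ among the outputs of the block. To get two parts, split it at the first coordinate on which it is not constant. To get three, split one of these parts again. In this way the sets $O_e$ shrink to a point along every infinite branch.

Call the resulting pattern $\mathcal P_+$; the position of its blocks is specified below. Its lines without a start, called \emph{initial}, are the new lines and the input of the root. We double $\mathcal P_+$ as follows. For each move $j$ we add a mirror move $\bar j$, carrying $Q_j$ with upper and lower sides exchanged. For each non-initial line $e$ we add a mirror line $\bar e$. An initial line that stops at $j$ now starts at $\bar j$. Its shear is zero.

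\medskip\noindent\emph{The constants.}
For $\delta=0$, only finitely many pairs of sets are carried by incomparable objects of a block or of an exceptional pattern. Fix $c_0>0$ smaller than all their distances. By \eqref{decay} and Lemma~\ref{curve}, we can fix $R\geq1$ so that every horizontal line with $\tau\geq R$ is mapped injectively, and within $c_0/3$ of the geodesic with the same endpoints. Fix $\Lambda>2R+2$ so large that Lemma~\ref{local} holds with $c=c_0/3$, and that the error in \eqref{sum} below is less than $1/10$.

Enumerate the blocks as $B_1,B_2,\dots$, with parents before children.

\begin{claim}\label{place}
The blocks can be placed by isometries, and numbers $\ell_\nu$ can be chosen, so that the following hold in $\mathcal P_+$.
\begin{enumerate}[(a)]
\item Incomparable objects are at distance greater than $c_0$.
\item The two quadrilaterals adjacent to the input of a non-root block lie on the same side of it.
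\item Each output $e$ has a closed neighborhood $N_e$ of $\overline{\gamma_e}$ in $\HHb$ that contains the quadrilaterals of all blocks descending from $e$. For the outputs of one block, these neighborhoods are pairwise disjoint.
\item $\ell_1\geq\Lambda+1$ and $\ell_{\nu+1}\geq2\ell_\nu$. The cap of $B_\nu$, if there is one, has defect $\psi(\ell_\nu)$. Every bounded line that stops in $B_\nu$ satisfies $(|\hat\sigma_e|+1)^4\leq\ell_\nu-1$.
\end{enumerate}
\end{claim}

Place the root anywhere. Suppose that $B_1,\dots,B_{\nu-1}$ have been placed; their objects carry only finitely many distinct sets. Let $e$ be the input of $B_\nu$. Choose half-plane coordinates, of either orientation, in which $\gamma_e=(\infty,0)$ and the quadrilateral at the start of $e$ lies in $\{\operatorname{Re}\geq0\}$. Place the model block there, with $\delta=0$, dilated by a small factor $\theta$. Then (b) holds. As $\theta\to0$, the union of its quadrilaterals converges to $\overline{\gamma_e}$ in $\HHb$, so it eventually lies in the interior of $N_e$.

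To verify (a), we use the following fact. If closed subsets of $\HHb$ converge to two disjoint closed sets, the lower limit of their hyperbolic distances is at least the distance between the limits. Indeed, two sequences at bounded distance cannot tend to different ideal points.

Every object of $B_\nu$ other than $e$ is either above $e$ or a new line. An old object that is incomparable with an object above $e$ is incomparable with $e$. So its distance to $\gamma_e$ exceeds $c_0$, and the same is true of its distance to the whole block for small $\theta$. Next consider a new line and any old object. If the old object does not have $0$ as an ideal vertex, their distance tends to infinity. If it does, then after dilation by $1/\theta$ it converges to $(\infty,0)$, while the new line stays fixed at distance greater than $c_0$ from $(\infty,0)$. This proves (a) for small $\theta$.

Fix such a $\theta$. The conditions obtained persist for small $\delta$, and the shears remain bounded. Choose $\ell_\nu$ large and define $\delta$ by $2\log\frac{1+\delta}{1-\delta}=\psi(\ell_\nu)$; this gives (d). Finally, choose disjoint neighborhoods of the outputs of $B_\nu$, inside the interior of $N_e$ if $\nu>1$. This proves Claim~\ref{place}.

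For an exceptional pattern, (a), (b) and (d) hold as soon as $\ell_1$ is large, and then $D(Q_{j_0})=-\psi(\ell_1)$.

\medskip
We now describe the unknowns. Consider a block $B_\nu$ with moves $j_1,\dots,j_m$, where $m\leq\infty$, and write $\ell=\ell_\nu$. Let $j_0$ be the start of its input; for the root of a doubled pattern, $j_0=\bar j_1$. The unknowns of the block are the gaps
\[
\lambda_i=h_{j_{i+1}}-h_{j_i}\in[\ell-1,\ell+1],\qquad0\leq i<m,
\]
and the offsets $\sigma_e\in[\hat\sigma_e-1,\hat\sigma_e+1]$ of the non-initial lines joining some $j_i$ to $j_{i+1}$. In the exceptional case we put $h_{j_0}=0$. In the doubled case we put $h_{\bar j}=-h_j$, $\sigma_{\bar e}=-\sigma_e$, and $\sigma_e=0$ for initial lines. The unknowns of all the blocks range over a countable product $\mathcal X$ of compact intervals. By (d), each point of $\mathcal X$ gives $\Lambda$-admissible flat data.

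\begin{claim}\label{period}
Some point of $\mathcal X$ satisfies the hypotheses of Lemma~\ref{close}.
\end{claim}

For a block as above, let $\mathcal C_0$ consist of its input and its new lines. Obtain $\mathcal C_i$ from $\mathcal C_{i-1}$ by replacing the lower lines of $j_i$ with its upper lines. Put $\Sigma_i=\sum_{e\in\mathcal C_i}J_e$, and $\Sigma_\infty=0$. By Lemma~\ref{local}(i),
\begin{equation}\label{diff}
D(\widetilde Q_{j_i})=\Sigma_i-\Sigma_{i-1}.
\end{equation}

For $i<m$, the number $n_i$ of lines of $\mathcal C_i$ joining $j_i$ to $j_{i+1}$ is $1$ or $2$. For them \eqref{side} applies. Every other line of $\mathcal C_i$ is an output or a new line, and $\mathcal C_m$ is the set of outputs when $m<\infty$. An output is unbounded or has $\lambda_e\geq2\ell-1$, by (d). A new line that does not join $j_i$ to $j_{i+1}$ is unbounded, or it joins its stop to the mirror move and has $\lambda_e\geq2(\ell-1)$. Each $\mathcal C_i$ has at most three elements, so Lemma~\ref{main} gives
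\begin{equation}\label{sum}
\Sigma_i-\Sigma_m=-\big(n_i+o(1)\big)\,\psi(\lambda_i),
\end{equation}
uniformly as $\Lambda\to\infty$.

Put $\Phi_i=\Sigma_i-\Sigma_m+\psi(\ell)$. We have $\psi(\ell-1)\geq2.7\,\psi(\ell)$ and $\psi(\ell+1)\leq\psi(\ell)/2.7$. Hence, whatever the values of the other unknowns,
\[
\Phi_i<0\ \text{ if }\lambda_i=\ell-1,\qquad\Phi_i>0\ \text{ if }\lambda_i=\ell+1.
\]
Define a map $\mathcal X\to\mathcal X$ as follows. Send $\lambda_i$ to the point of $[\ell-1,\ell+1]$ nearest to $\lambda_i-\Phi_i$, and send $\sigma_e$ to $\hat\sigma_e+\sigma_e-\tilde\sigma_e$. By Lemma~\ref{local}(ii) and (iii), this map is well defined and continuous. The Schauder--Tychonoff theorem gives a fixed point. At this point $\tilde\sigma_e=\hat\sigma_e$ for all the offsets in question, and the signs above force $\Phi_i=0$ for all $i<m$ in every block.

By \eqref{diff}, $D(\widetilde Q_{j_i})=0$ for $1\leq i<m$, and $D(\widetilde Q_{j_m})=\psi(\ell)$ if $m<\infty$. These are the required defects. In the exceptional case, unbounded lines contribute nothing, so $\Sigma_m=0$ and $D(\widetilde Q_{j_0})=\Sigma_0=-\psi(\ell_1)$, as required.

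In the doubled case, $W$ has an involution $\iota$ given by $(s,t)\mapsto(s,-t)$. Since $\ep_{\bar j}=-\ep_j$, uniqueness gives $\omega\circ\iota=-\omega$. So the system \eqref{frame} is invariant under $\iota$, and we may take $F_{\bar j}=F_j\circ\iota$. The conditions for mirror objects follow. On an initial ribbon, $F_j$ and $F_j\circ\iota$ agree together with their frames along $t=0$. Hence they coincide, and $\tilde\sigma_e=0=\hat\sigma_e$. This proves Claim~\ref{period}.

Let $X=(F,t):W\to\HR$ be the resulting immersion. In the doubled case $F\circ\iota=F$, so $X(W)$ is symmetric about $\HH\times\{0\}$.

\begin{claim}\label{emb}
$X$ is a proper embedding.
\end{claim}

In the doubled case it suffices to consider $t\geq0$. The surface is covered by the sets $V_j$ and by the parts $\{\tau>R\}$ of the ribbons. On each of these pieces $X$ is injective, and $F$ takes values within $c_0/3$ of the corresponding $Q_j$ or $\gamma_e$. Since $\Lambda>2R$, two different pieces that meet the same height belong to incomparable objects. By (a), their images are disjoint. So $X$ is injective.

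A slab $\{|t|\leq T\}$ contains only finitely many cone points. It therefore meets only finitely many ribbons other than initial ones. Initial lines are pairwise incomparable, so by (a) only finitely many of their geodesics come near a given compact set. On each ribbon, $F$ tends to the endpoints of $\gamma_e$ as $|s|\to\infty$, uniformly for $|t|\leq T$. Hence $X$ is proper, and Claim~\ref{emb} follows.

\begin{claim}\label{top}
$W$ is diffeomorphic to $M$, and items (3) and (4) hold.
\end{claim}

Suppose first that $M$ is exceptional. There are $n+2$ moves and eight unbounded lines, hence $2n$ bounded lines. The surface retracts onto the graph formed by the segments $\{x=0\}$ of the bounded ribbons. So it is connected and $\chi(W)=2-n$.

The ends correspond to the cycles obtained by following alternately the lines without a start and the lines without a stop. Omitting $\delta$ from the notation, these cycles are
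\[
\begin{array}{ll}
0,\ \tfrac14,\ \tfrac12,\ \infty,\ 6,\ 7,\ 8,\ 4&\text{for $n$ odd},\\[2pt]
0,\ \tfrac14,\ \tfrac12,\ \infty,\ 2,\ 1\quad\text{and}\quad4,\ 8&\text{for $n$ even}.
\end{array}
\]
So $W$ has the same number of ends as $M$, and it has genus $g$. The limit set of an end consists of the vertical lines over the points of its cycle, together with the geodesics of the cycle placed at $t=\pm\infty$. By (a), distinct ends have disjoint limit sets.

Now suppose that $M$ is not exceptional. For an output $e$ starting at $j$, put $t_e=h_j+R+1$. Let $W_e$ be the union of:
\begin{itemize}
\item the parts $|t|\geq t_e$ of the ribbons of $e$ and $\bar e$;
\item all other ribbons of the blocks descending from $e$, and their mirrors;
\item the two half-strips $\{|x|\geq t_e,\ |t|\leq t_e\}$ that run from the ribbon of $e$ to that of $\bar e$ along the two endpoints of $\gamma_e$.
\end{itemize}
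The boundary of $W_e$ is one simple closed curve. The sets $W_e$ are nested according to the tree, they are disjoint for different outputs of a block, and they leave every compact set along infinite branches. If nothing is attached to $e$, then $W_e$ is an annular end.

Consider a block with $m<\infty$ moves and $q$ new lines, so that it has $q+1$ outputs. The region between the curve of its input and the curves of its outputs is compact and connected. It adds $2m$ vertices and $4m-q$ edges to the graph $\{x=0\}$, so its Euler characteristic is $q-2m$. Having $q+2$ boundary curves, it has genus $m-q$. The same holds for the root, with a disk filling the input curve. Thus $T_0$ contributes genus $0$, and $T_n$ contributes genus $n-1$ for $1\leq n<\infty$. In $T_\infty$, the first $m$ moves give in the same way a compact region of genus $m-1$. The rest is connected through the next move. So $T_\infty$ contributes exactly one end, which is accumulated by genus.

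The ends of $W$ therefore correspond to the maximal branches of the tree. Sending a branch to the point $\bigcap O_e$ is a bijection onto $\mathcal E$. It maps the ends in $W_e$ onto $O_e$, so it is a homeomorphism. A branch leading to a point of $\mathcal E_\infty$ either finishes with $T_\infty$ or contains infinitely many blocks $T_2$. For any other branch, $O_e$ is eventually disjoint from the closed set $\mathcal E_\infty$, and then $W_e$ has genus zero. If $g<\infty$, all the genus comes from the root and equals $g$. By the classification theorem, $W$ is diffeomorphic to $M$.

Two distinct ends lie in $W_e$ and $W_{e'}$ for two different outputs of one block. Let $A_e$ be the union of $\gamma_e$ and the quadrilaterals descending from $e$. Outside the two half-strips, $F$ maps $W_e$ within $c_0/3$ of $A_e$. The half-strips accumulate only over the endpoints of $\gamma_e$. By (a), $\operatorname{dist}(A_e,A_{e'})\geq c_0$. By (c), the ideal boundaries of $A_e$ and $A_{e'}$ are disjoint. So the two limit sets have disjoint projections to $\HHb$, which proves (3).

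An annular end is represented by $W_e$ for an output to which nothing is attached. Use Fermi coordinates along $\gamma_e$. By \eqref{decay} and Lemma~\ref{curve}, both $\zeta\circ F$ and the angle between $F_s$ and $\partial_y$ tend to zero at infinity in the two half-planes of $W_e$. They also tend to zero in the half-strips, because the horizontal half-lines there tend to the endpoints of $\gamma_e$. So, outside a compact set, $y\circ F$ is strictly increasing along the level curves of $t$, and it tends to $\pm\infty$ along them. Hence the end is a normal graph over $\gamma_e\times\R$ of a function tending to zero. This proves (4) and Claim~\ref{top}.

\medskip
It remains to study the total curvature and the conformal type. If $M$ has finite topology, there are finitely many ribbons. The curvature form of $X$ is
\[
-\Delta\log\cosh\omega\;ds\,dt=-\big(\sinh^2\omega+|\nabla\omega|^2/\cosh^2\omega\big)\,ds\,dt .
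\]
It is integrable near the cone points because $X$ is smooth there, and elsewhere by \eqref{decay}. This proves (2).

For (1), define $\rho=\max(|x|,h_j)$ on an initial ribbon of a doubled pattern that stops at $j$. Define $\rho=\max(|x|,|t|)$ on all other ribbons. The function $\rho$ is proper and Lipschitz for the flat metric. All moves of $B_\nu$ have height at least $(\ell_\nu-1)/2$, and $\ell_\nu\geq2^{\nu-1}\ell_1$. So only $O(\log T)$ blocks have a move below height $T$. Each block adds at most two lines, and a move replaces two lines by two. Hence $\{\rho\leq T\}$ meets $O(\log T)$ ribbons at each height, and its flat area is $O(T^2\log T)$.

Fix $i_0$ so that $\{\rho\leq2^{i_0}\}$ has interior points. For $i_1>i_0$ put $\alpha=\big(\sum_{i=i_0}^{i_1}1/i\big)^{-1}$. Consider the function of $\rho$ that equals $1$ for $\rho\leq2^{i_0}$, drops linearly by $\alpha/i$ on $[2^i,2^{i+1}]$ for $i_0\leq i\leq i_1$, and vanishes afterwards. It has compact support, and its Dirichlet integral is
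\[
O\Big(\sum_{i=i_0}^{i_1}(\alpha/i)^2\,i\Big)=O(\alpha).
\]
This tends to zero as $i_1\to\infty$. So a compact set with interior has zero capacity, which means that $W$ is parabolic \cite{Gr}. The flat metric is conformal to the induced metric, and (1) follows.
\end{proof}

\begin{corollary}\label{cor}
For all $g\geq0$ and $k\geq1$, there is a properly embedded minimal surface in $\HR$ of finite total curvature with genus $g$ and $k$ ends. There is one whose ends are all asymptotic to vertical planes if and only if $g=0$ or $k\geq3$.
\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{thm}. If a properly embedded minimal surface has only one end, and this end is asymptotic to a vertical plane, then the maximum principle with vertical planes shows that the surface is that plane. By \cite{HNST}, a complete connected minimal surface of finite total curvature with two ends, each asymptotic to a vertical plane, is a horizontal catenoid; see also \cite[Section 2]{CIR}. In both cases $g=0$.
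\end{proof}

We finish with the question about symmetry raised in \cite{MMR}.

\begin{remark}\label{rem}
There is a properly embedded minimal surface of finite total curvature, with four ends asymptotic to vertical planes, that has no horizontal plane of symmetry.

Consider six moves $j_0,\dots,j_5$ carrying $\mathsf P,\mathsf S,\mathsf S,4\mathsf S,4\mathsf S,\mathsf P$, with upper and lower sides exchanged in the first copy of $\mathsf P$. The five gaps are bridged by lines on
\[
(\infty,0);\qquad(0,4),\ (8,\infty);\qquad(\infty,0);\qquad(0,16),\ (32,\infty);\qquad(\infty,0).
\]
One more line, on $(1+\delta,2)$, joins $j_0$ to $j_5$. The remaining lines are unbounded. Those without a start and those without a stop carry the same four geodesics, namely $(0,1+\delta)$, $(2,\infty)$, $(4,8)$ and $(16,32)$.

Incomparable objects have disjoint closures, and consecutive quadrilaterals lie on the same side of the lines joining them. Take $\ell$ large and $D(\mathsf P)=\psi(\ell)$. Claims~\ref{period} and~\ref{emb} then hold with the same proofs as for an exceptional pattern. The only change is that the long line from $j_0$ to $j_5$ has its own offset and belongs to $\mathcal C_0,\dots,\mathcal C_4$; its contribution is absorbed in the error of \eqref{sum}. As in Claim~\ref{top}, the four ends are asymptotic to vertical planes.

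The height function has exactly six critical points, at distinct heights. A reflection in a horizontal slice would exchange $j_1$ and $j_4$, so that $F(j_1)=F(j_4)$. For large $\ell$ this is impossible, because these two points are close to the centers of $\mathsf S$ and $4\mathsf S$, which are different.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CM} J. Castro-Infantes and J. M. Manzano, Genus one minimal $k$-noids and saddle towers in $\HR$. arXiv:2001.07028.

\bibitem{CIR} J. Castro-Infantes and M. M. Rodr\'iguez, Minimal surfaces in $\HR$ with finite total curvature and embedded ends. arXiv:2609.07885.

\bibitem{CoR} P. Collin and H. Rosenberg, Construction of harmonic diffeomorphisms and minimal graphs. Ann. of Math. {\bf 172} (2010), 1879--1906.

\bibitem{Cos} B. Coskunuzer, Minimal surfaces with arbitrary topology in $\HR$. Algebr. Geom. Topol. {\bf 21} (2021), 3123--3151.

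\bibitem{Gr} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. Bull. Amer. Math. Soc. {\bf 36} (1999), 135--249.

\bibitem{HTTW} Z.-C. Han, L.-F. Tam, A. Treibergs and T. Wan, Harmonic maps from the complex plane into surfaces with nonpositive curvature. Comm. Anal. Geom. {\bf 3} (1995), 85--114.

\bibitem{HNST} L. Hauswirth, B. Nelli, R. Sa Earp and E. Toubiana, A Schoen theorem for minimal surfaces in $\HR$. Adv. Math. {\bf 274} (2015), 199--240.

\bibitem{HR} L. Hauswirth and H. Rosenberg, Minimal surfaces of finite total curvature in $\mathbb H\times\R$. Mat. Contemp. {\bf 31} (2006), 65--80.

\bibitem{HST} L. Hauswirth, R. Sa Earp and E. Toubiana, Associate and conjugate minimal immersions in $M\times\R$. Tohoku Math. J. {\bf 60} (2008), 267--286.

\bibitem{LLX} Q. Li, J. Liu and Y. Xu, Harmonic maps from punctured Riemann surfaces to the hyperbolic plane with prescribed Scherk asymptotics. arXiv:2609.18297.

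\bibitem{MMR} F. Mart\'in, R. Mazzeo and M. M. Rodr\'iguez, Minimal surfaces with positive genus and finite total curvature in $\HR$. Geom. Topol. {\bf 18} (2014), 141--177.

\bibitem{MR} F. Mart\'in and M. M. Rodr\'iguez, Non-simply connected minimal planar domains in $\HR$. arXiv:1106.4596.

\bibitem{Min} Y. N. Minsky, Harmonic maps, length, and energy in Teichm\"uller space. J. Differential Geom. {\bf 35} (1992), 151--217.

\bibitem{MoR} F. Morabito and M. M. Rodr\'iguez, Saddle towers and minimal $k$-noids in $\HR$. J. Inst. Math. Jussieu {\bf 11} (2012), 333--349.

\bibitem{NR} B. Nelli and H. Rosenberg, Minimal surfaces in $\HR$. Bull. Braz. Math. Soc. {\bf 33} (2002), 263--292.

\bibitem{Pyo} J. Pyo, New complete embedded minimal surfaces in $\HR$. Ann. Global Anal. Geom. {\bf 40} (2011), 167--176.

\bibitem{Ri} I. Richards, On the classification of noncompact surfaces. Trans. Amer. Math. Soc. {\bf 106} (1963), 259--269.

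\bibitem{Tr} M. Traizet, An embedded minimal surface with no symmetries. J. Differential Geom. {\bf 60} (2002), 103--153.

\bibitem{WW} M. Weber and M. Wolf, Teichm\"uller theory and handle addition for minimal surfaces. Ann. of Math. {\bf 156} (2002), 713--795.

\end{thebibliography}

\end{document}
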